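\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\conv}{conv}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{Case~#1.}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step~#1.}}

\title{The Rooted Forest Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the rooted forest embedding problem, a forest of $k$ rooted trees with $n$
  vertices is to be drawn with noncrossing straight-line edges on $n$ given
  points in general position, so that the roots occupy $k$ specified points.
  The problem for one tree is due to Perles and was solved in 1994. Kaneko and
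  Kano showed in 1999 that two trees can always be embedded, even if every root
  has its own prescribed point, and they conjectured the same for three trees.
  For more trees, embeddings were known in special cases, such as forests of
  stars and forests whose trees differ in size by at most one. We disprove the
  conjecture with an example on $25$ points. We then show that the only obstacle
  is the prescribed correspondence: every rooted forest can be embedded on every
  point set of its size so that the roots occupy any $k$ specified points in
  some order. Such an embedding can be found in polynomial time.
\end{abstract}

\section{Introduction}

A \emph{straight-line embedding} of a graph on a point set $P$ is a bijection
from the vertices to $P$ under which the edges become noncrossing line segments.
Throughout, point sets are planar and in general position, that is, no three
points are collinear. Perles asked whether every rooted tree on $|P|$ vertices
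can be embedded on $P$ with its root at an arbitrarily specified point. Pach and
T\"or\H{o}csik~\cite{PT} gave a partial answer, and Ikebe, Perles, Tamura, and
Tokunaga~\cite{IPTT} proved that this is always possible. Bose, McAllister, and
Snoeyink~\cite{BMS} found an optimal algorithm.

Kaneko and Kano studied the question for a forest of rooted trees
$T_1,\ldots,T_k$ and specified points $p_1,\ldots,p_k$, where the root of $T_i$
is to be mapped to $p_i$. They proved that an embedding exists if
$k=2$~\cite{KK99}, if all trees are stars~\cite{KK00}, and if the sizes of the
trees differ by at most one~\cite{KK05}. They observed that an embedding need
not exist for four trees, and conjectured that it always exists for three
trees~\cite{KK99}; see also their survey~\cite{KK03}. Our first result refutes
this conjecture, so that their theorem for two trees is best possible.

\begin{theorem}\label{thm:three}
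  There are three rooted trees $T_1,T_2,T_3$ with $25$ vertices in total and a
  set $P$ of $25$ points with $p_1,p_2,p_3\in P$ such that no straight-line
  embedding of $T_1\cup T_2\cup T_3$ on $P$ maps the root of $T_i$ to $p_i$ for
  all $i$.
\end{theorem}

In our example both $T_2$ and $T_3$ are single edges. Hence, if the roots have
to occupy the specified points, then in general we cannot prescribe the position
of even one of them. What remains is the question whether the roots can occupy
the specified points in \emph{some} order. Our main result answers it for any
number of trees, of any shapes and sizes.

\begin{theorem}\label{thm:forest}
  Let $F$ be a forest of $k$ rooted trees with $n$ vertices, let $P$ be a set of
  $n$ points in general position, and let $R\subseteq P$ with $|R|=k$. Then $F$
  has a straight-line embedding on $P$ that maps the set of roots onto $R$.
\end{theorem}

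\paragraph{Related work.}
For trees of equal size, Theorem~\ref{thm:forest} follows from the result for
one tree and the equitable subdivision theorem of Bespamyatnikh, Kirkpatrick,
and Snoeyink~\cite{BKS}, Ito, Uehara, and Yokoyama~\cite{IUY}, and
Sakai~\cite{Sakai}. That theorem gives each tree a convex region of its own, and
so does the partition in~\cite{KK05}. For arbitrary sizes such regions need not
exist. For instance, take the vertices of a large regular polygon and two
specified points near its center, and let one of the two trees be an edge.

Without constraints on the vertices, every outerplanar graph can be embedded on
every point set of its size~\cite{GMPP}, whereas the decision problem for planar
graphs is NP-hard~\cite{Cabello}. Embeddings that respect a coloring of the
vertices and points need not exist, even for properly $2$-colored
trees~\cite{AGHNR}. Depian et al.~\cite{DDKPS} study the more general setting of
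list constraints.

Our proof builds on several known ideas. Recursion from vertices placed on the
convex hull, and splitting a tree into three parts at a centroid, come from the
work on one tree~\cite{PT,IPTT,BMS}. Rotating a line while keeping a fixed
number of points on one side goes back to Erd\H{o}s et al.~\cite{ELSS}.
Lemma~\ref{lem:dominant} adapts the sign argument of~\cite{BKS,KKS,HKV}. The only
result that we use without proof is the $3$-cutting theorem
(Theorem~\ref{thm:cut}).

\section{Notation and Overview}

For a rooted tree $T$, let $|T|$ denote its \emph{size} (number of vertices) and
put $m(T)=|T|-1$. For a set $J$ of trees put $m(J)=\sum_{T\in J}m(T)$. A
\emph{branch} at a vertex $w$ is the subtree formed by a child of $w$ and all
descendants of this child. The \emph{top} of a subtree is its vertex closest to
the root.

An \emph{instance} is a triple $(F,P,R)$ as in Theorem~\ref{thm:forest}. The
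points of $R$ are \emph{red} and the other points of $P$ are \emph{blue}. An
\emph{embedding} of the instance is a straight-line embedding that maps the
roots onto the red points. A \emph{hull vertex} of a point set $Q$ is a vertex
of $\conv(Q)$, and two hull vertices are \emph{hull neighbors} if they span an
edge of $\conv(Q)$. This includes the case $|Q|=2$. All halfplanes are open, and
the words ``left'', ``right'', ``above'', and ``below'' are meant strictly.

A \emph{run} around $p\in P$ is a set of points that are consecutive in the
cyclic order of $P\setminus\{p\}$ around $p$. It is \emph{narrow} if the angle
swept from its first to its last point is less than $\pi$. The convex hull of a
narrow run avoids $p$. If we add $p$ to two disjoint narrow runs, then their
convex hulls meet in $p$ only.

\paragraph{Overview.}
Section~\ref{sec:three} proves Theorem~\ref{thm:three}. The rest of the paper
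proves a stronger form of Theorem~\ref{thm:forest} by induction. In each step we
assign the trees to the red points tentatively and use this assignment to cut
$P$ into convex pieces of suitable sizes. The recursive embeddings may then
permute the trees within each piece.

Finding the pieces is easy if some hull vertex is red (Section~\ref{sec:red}).
Otherwise we can either separate the trees from each other, or one tree
dominates all the others (Section~\ref{sec:blue}). We try to split the dominant
tree into two parts (Section~\ref{sec:two}). If this fails, then all lines
through red points are nearly balanced, which is what we need to split it into
three parts (Section~\ref{sec:threepieces}).

\section{Three trees with prescribed roots}\label{sec:three}

Let $T_1$ consist of a path $v,u,c$, rooted at $v$, and two \emph{legs}. Each
leg is a path on nine vertices with one endpoint joined to $c$. Let $T_2$ and
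$T_3$ be single edges. In total there are $21+2+2=25$ vertices.

We place $22$ blue points on the unit circle and identify each of them with its
angle in degrees. They form three clusters
\[
  A=\{28,29,31,32,33\},\quad A'=\{147,148,149,151,152\},\quad
  B=\{264,265,\ldots,276\}\setminus\{270\}.
\]
Let $p_1$ be the origin, and let $p_2$ and $p_3$ be the points at distance
$\varepsilon$ from it in the directions $330^\circ$ and $210^\circ$,
respectively. No two blue points are antipodal. Thus we can choose
$\varepsilon>0$ so small that the $25$ points are in general position and no line
through two blue points meets the closed disk of radius $\varepsilon$ around
$p_1$. Then, for distinct blue points $a,b,y$ and every $i$,
\begin{equation}\label{eq:cross}
  \text{the segments $ab$ and $p_iy$ cross if and only if the line $ab$
  separates $y$ from $p_1$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
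  Suppose that an embedding with the prescribed roots exists, and identify
  vertices with their images. Let $y_2$ and $y_3$ be the blue endpoints of $T_2$
  and $T_3$.

  \step{1 (The neighbors of the roots are consecutive)}
  By~\eqref{eq:cross}, the tree $T_1-\{u,v\}$ avoids the three segments from
  $p_1$ to $u$, $y_2$, and $y_3$. So it lies in one of the three sectors that
  they bound. As it covers the other $19$ blue points, the points $u,y_2,y_3$
  are consecutive on the circle in some order. If $u$ were in the middle, then
  the line $uc$ would separate $y_2$ from $y_3$, and hence one of them from
  $p_1$. This is impossible by~\eqref{eq:cross}. The reflection in the vertical
  axis preserves the set of blue points and exchanges $p_2$ and $p_3$. So we may
  assume that $y_2$ and $y_3$ are the two points immediately before $u$ in
  counterclockwise order.

  \step{2 (The position of $u$)}
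  If $u\in\{33\}\cup A'$, then $30<y_3<u<210$. Seen from $p_1$, the segment
  $y_3p_3$ covers all directions from $y_3$ to $210^\circ$, and so it crosses
  $p_1u$. If $u\in B$, then $150<y_2<u<330$, and $y_2p_2$ crosses $p_1u$ for the
  same reason. Therefore $u\in\{28,29,31,32\}$.

  Number the blue points counterclockwise as $q_0=u,q_1,\ldots,q_{21}$. Then
  $q_1\in A$, $A'\subseteq\{q_2,\ldots,q_9\}$, and
  $\{y_2,y_3\}=\{q_{20},q_{21}\}$. It follows that for $i\ge10$ the
  counterclockwise arcs from $q_0$ to $q_i$ and from $q_1$ to $q_i$ are both
  longer than a semicircle.

  \step{3 (The position of $c$)}
  Each leg lies on one side of the chord $uc$, and so
  $c\in\{q_1,q_{10},q_{19}\}$. If $c\ne q_1$, then the line $uc$ separates $y_2$
  from $p_1$, which gives a crossing. So $c=q_1$. Let $q_h$ and $q_i$ be the
  children of $c$, with $h<i$. The leg that contains $q_h$ lies on one side of
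  the chord $cq_i$, and so $i\ge 11$. Now the line $cq_i$ separates $u$ from
  $p_1$, which again gives a crossing.
\end{proof}

By adding isolated roots we obtain such an example for every $k\ge3$.

\section{A stronger statement}

To join the embeddings of several pieces, we have to control the position of
some vertices. In contrast to Theorem~\ref{thm:three}, this is possible on the
convex hull.

\begin{theorem}\label{thm:main}
  Let $(F,P,R)$ be an instance.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item Every injective map from a set of roots to the red hull vertices of $P$
    extends to an embedding.
  \item If $u$ is a nonroot vertex of $F$ and $q$ is a blue hull vertex of $P$
    that has a red hull neighbor, then some embedding maps $u$ to $q$.
  \end{enumerate}
\end{theorem}

Theorem~\ref{thm:forest} is part~(i) for the empty map. We call the roots and
points that are paired by the map in~(i) \emph{pinned}.

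For the rest of the paper, suppose that $(F,P,R)$ is a counterexample to
Theorem~\ref{thm:main} with $n=|P|$ minimum. Then $m(T)\ge1$ for every tree $T$
of $F$. Indeed, an isolated root can be deleted together with a red point, and
by general position no edge passes through the deleted point. In~(i) we delete
the point to which the root is pinned, or an unpinned red point if the root is
not pinned. In~(ii) we delete a red point other than the given hull neighbor of
$q$.

\section{Embedding the forest: weights and pieces}

An \emph{assignment} for a tree $T$ of $F$ and a red point $p$ is a bijection
from the other trees, called \emph{guests}, to $R\setminus\{p\}$. It defines
weights on $P$ by
\[
  \omega(z)=\begin{cases}
    1 & \text{if $z$ is blue,}\\
    0 & \text{if $z=p$,}\\
    -m(T') & \text{if the guest $T'$ is assigned to $z$.}
  \end{cases}
\]
The weight of a set is the total weight of the points of $P$ in it. It counts
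the blue points that are left for $T$ after the guests in the set have been
served. We always write $N=m(T)$, so that $\omega(P)=N$. As weights are integers
and at most one, we have the following.

\begin{observation}\label{obs:steps}
  If, in a sequence of points, a prefix of weight at most $t$ is contained in a
  prefix of weight at least $t$, where $t$ is an integer, then some prefix between
  the two has weight exactly $t$. For $t>0$, the shortest prefix of weight at
  least $t$, if there is one, has weight $t$ and ends in a blue point.
\end{observation}

We use the minimality of $n$ through three types of \emph{pieces}.

\begin{observation}\label{obs:pieces}
  Let $Q\subsetneq P$ and let $S$ be a subtree of $T$. In each of the following
  cases, $S$ and the guests assigned to points of $Q$ have a straight-line
  embedding on $Q$ in which the red points are occupied precisely by the roots
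  of $F$ among these vertices.
  \begin{enumerate}[label=\textup{(P\arabic*)},start=0,leftmargin=*]
  \item\label{p0} $S$ is empty, $p\notin Q$, and $\omega(Q)=0$.
  \item\label{p1} There is a hull vertex $q$ of $Q$ with
    $\omega(Q\setminus\{q\})=|S|-1$. Either $S$ contains the root of $T$ and
    $q=p$, or $S$ does not contain the root, $q$ is blue, and $p\notin Q$. Here
    the top of $S$ can be mapped to $q$.
  \item\label{p2} $S$ contains the root of $T$, $\omega(Q)=|S|-1$, and $p$ and a
    blue point $q$ are hull neighbors in $Q$. Here any chosen nonroot vertex of
    $S$ can be mapped to $q$.
  \end{enumerate}
  In \ref{p0} and \ref{p1} we may also require that all guests assigned to hull
  vertices of $P$ have their roots at these points.
\end{observation}
\begin{proof}
  In each case the number of vertices equals $|Q|$. For \ref{p0} and \ref{p1}
  apply Theorem~\ref{thm:main}(i), where in \ref{p1} we regard $q$ as red and
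  pin the top of $S$ to it. Note that a hull vertex of $P$ that lies in $Q$ is a
  hull vertex of $Q$. For \ref{p2} apply Theorem~\ref{thm:main}(ii).
\end{proof}

In \ref{p2} the root of $T$ need not end up at $p$. This does no harm because
$p$ will not belong to any other piece in that case. Whenever we combine two
pieces, their convex hulls are either disjoint or meet in a single point to
which both embeddings map the same vertex.

\section{Embedding the forest: a red point on the hull}\label{sec:red}

\begin{proposition}\label{prop:redi}
  If some hull vertex of $P$ is red, then Theorem~\ref{thm:main}(i) holds for
  $(F,P,R)$.
\end{proposition}
\begin{proof}
  Extend the given map to a bijection between the trees and the red points. Let
  $p$ be a red hull vertex, let $T$ be its tree, and use the bijection as an
  assignment. Sort $P\setminus\{p\}$ around $p$ as $x_1,\ldots,x_{n-1}$, from
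  one hull neighbor of $p$ to the other. All pieces below are of type \ref{p0}
  or \ref{p1}, and so we can respect the pins.

  \case{1} The root of $T$ has at least two branches. Let one of them have size
  $t$, so that $0<t<N$. Split the sequence into a prefix of weight $t$ and a
  suffix of weight $N-t$. Together with $p$ they form two pieces of type
  \ref{p1}, one for the root with this branch and one for the root with the
  other branches.

  \case{2} The root has a single branch and $x_1$ is blue. Embed the branch on
  $P\setminus\{p\}$ by \ref{p1} with its top at $x_1$, and add the hull edge
  $px_1$.

  \case{3} The root has a single branch and $x_1$ is red. As
  $\omega(x_1)<0<N$, some nonempty prefix $X$ has weight zero. Use \ref{p0} for
  $X$, and \ref{p1} with $S=T$ for $P\setminus X$.
\end{proof}

\begin{proposition}\label{prop:redii}
  Theorem~\ref{thm:main}(ii) holds for $(F,P,R)$.
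\end{proposition}
\begin{proof}
  Let $T$ be the tree that contains $u$, let $p$ be a red hull neighbor of $q$,
  and take any assignment. Sort $P\setminus\{q\}$ around $q$ as
  $x_1=p,x_2,\ldots,x_{n-1}$. The points $x_2,\ldots,x_{n-1}$ have total weight
  $N-1$.

  \case{1} The vertex $u$ has $t\ge1$ proper descendants. As $t\le N-1$, some
  suffix $X$ that avoids $p$ has weight $t$. Embed $u$ and its descendants on
  $X\cup\{q\}$ by \ref{p1}. Embed $T$ without the proper descendants of $u$ on
  $P\setminus X$ by \ref{p2}. In both pieces map $u$ to $q$.

  \case{2} The vertex $u$ is a leaf and its parent is the root. Embed $T-u$ on
  $P\setminus\{q\}$ by \ref{p1} with the root at $p$, and add the hull edge
  $pq$.

  \case{3} The vertex $u$ is a leaf and its parent $w$ is not the root. Then
  $N\ge2$ and $x_{n-1}\ne p$. If $x_{n-1}$ is red, then some nonempty suffix $X$
  that avoids $p$ has weight zero. Use \ref{p0} for $X$, and \ref{p2} with $S=T$
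  for $P\setminus X$.

  If $x_{n-1}$ is blue, consider the part of the boundary of
  $\conv(P\setminus\{q\})$ that is visible from $q$. It leads from the red point
  $x_1$ to the blue point $x_{n-1}$, and so it contains a blue vertex $q'$ with
  a red hull neighbor. By the minimality of $n$ we can embed $F-u$ on
  $P\setminus\{q\}$ with $w$ at $q'$. The edge $qq'$ completes the embedding.
\end{proof}

\section{Embedding the forest: a blue hull}\label{sec:blue}

By Propositions~\ref{prop:redi} and~\ref{prop:redii}, all hull vertices of $P$
are blue and the instance has no embedding at all.

\subsection{Rotating lines}

For $0\le j\le k-1$, a \emph{$j$-line} is a directed line through a red point
that has at most $j$ red points on its left and at most $k-1-j$ on its right.
There is exactly one $j$-line in every direction. Every line through a red point
with exactly $j$ red points on its left is a $j$-line. A line is \emph{clean} if
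it contains no blue point. Let $b(\ell)$ be the number of blue points on the
left of $\ell$.

\begin{observation}\label{obs:lines}
  The $j$-lines have the following properties.
  \begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=*]
  \item\label{l1} The reverse of a $j$-line is a $(k-1-j)$-line.
  \item\label{l2} When the direction turns, $b(\ell)$ changes only when the
    $j$-line $\ell$ passes over a blue point, and then it changes by exactly
    one. At that moment $\ell$ has exactly $j$ red points on its left, and
    $b(\ell)$ is the smaller of the values just before and just after.
  \item\label{l3} If $j\le k-2$, then some line through two red points has
    exactly $j$ red points on its left. It is clean, and it is both a $j$-line
    and a $(j+1)$-line.
  \end{enumerate}
\end{observation}
\begin{proof}
  Property \ref{l1} holds by definition. The $j$-line passes through the
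  $(j+1)$-st red point from the left, and so it moves continuously. When it
  contains a blue point, it contains only one red point and turns about that
  point. This gives \ref{l2}. The set of the $j+1$ leftmost red points changes
  at some time during a half turn, which gives \ref{l3}.
\end{proof}

\subsection{A dominant tree}

We need the following theorem of Bespamyatnikh et al.~\cite{BKS}, in the general
form due to Kaneko, Kano, and Suzuki~\cite{KKS}; see also~\cite{HKV}.

\begin{theorem}[$3$-cutting theorem]\label{thm:cut}
  Let $a_1,a_2,a_3,b_1,b_2,b_3$ be positive integers. Let $A$ and $B$ be
  disjoint point sets with $|A|=a_1+a_2+a_3$ and $|B|=b_1+b_2+b_3$ whose union
  is in general position. Suppose that, for each $i$, every halfplane with
  exactly $a_i$ points of $A$ contains fewer than $b_i$ points of $B$. Then
  there are disjoint convex sets $C_1,C_2,C_3$ with $|C_i\cap A|=a_i$ and
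  $|C_i\cap B|=b_i$ for each $i$.
\end{theorem}

Call a tree $T$ of $F$ \emph{dominant} if, for every red point $p$ and every
assignment for $T$ and $p$, every halfplane that meets $P$ has positive weight.

\begin{lemma}\label{lem:dominant}
  The forest $F$ has a dominant tree.
\end{lemma}
\begin{proof}
  A halfplane that meets $P$ contains a hull vertex, which is blue. This settles
  the case $k=1$, and so let $k\ge2$.

  For $1\le j\le k-1$, consider the numbers of blue points in the halfplanes
  with exactly $j$ red points. For a fixed generic direction these are all
  integers from $b(\ell_{j-1})$ to $b(\ell_j)$, where $\ell_i$ is the $i$-line
  in this direction. By \ref{l2}, the numbers for all directions together form
  an interval of integers. If $J$ is a set of $j$ trees, then $m(J)$ is not in
  this interval. Otherwise a line would split the instance into two smaller
  ones, one for $J$ and one for the other trees. So either every halfplane with
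  exactly $j$ red points has more than $m(J)$ blue points, and we call $J$
  \emph{rich}, or every such halfplane has fewer, and we call $J$ \emph{poor}.
  A set is rich if and only if its complement is poor. By shrinking a halfplane
  we see that, if $J$ is rich,
  \begin{equation}\label{eq:rich}
    \text{every halfplane with at least $|J|$ red points has more than $m(J)$
    blue points.}
  \end{equation}

  Every nonempty subset of a rich set $J$ is rich. To see this, let $|J|\ge 2$
  and take a $(|J|-1)$-line that contains only one point of $P$. Shifting it
  slightly in both directions gives two halfplanes with the same blue points,
  one with $|J|$ and one with $|J|-1$ red points. Both have more than $m(J)$ blue
  points. So $J$ remains rich when we delete one tree.

  Suppose that every single tree is rich. Then $\{T_1,\ldots,T_{k-1}\}$ is poor,
  where $T_1,\ldots,T_k$ are the trees of $F$. Let $h$ be minimum such that
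  $\{T_1,\ldots,T_h\}$ is poor. The sets $J_1=\{T_1,\ldots,T_{h-1}\}$,
  $J_2=\{T_h\}$, and $J_3=\{T_{h+1},\ldots,T_k\}$ are nonempty and rich.
  By~\eqref{eq:rich}, Theorem~\ref{thm:cut} applies with $A=P\setminus R$,
  $B=R$, $a_i=m(J_i)$, and $b_i=|J_i|$. It splits the instance into three
  smaller ones with disjoint convex hulls, a contradiction.

  So some single tree $T$ is poor. Then the set of its guests is rich, and so is
  every nonempty set of guests. By~\eqref{eq:rich}, a halfplane has positive
  weight if some guest is assigned to a point in it. Every other halfplane that
  meets $P$ contains a blue point and no point of negative weight.
\end{proof}

From now on $T$ denotes a fixed dominant tree. The point $p$ and the assignment
remain at our disposal. The next lemma lets us dispose of any run that is left
over after $T$ has been placed.

\begin{lemma}\label{lem:zero}
  Every run $Z$ of weight zero around $p$ is the union of at most two disjoint
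  narrow runs of weight zero.
\end{lemma}
\begin{proof}
  Suppose that $Z$ is not narrow. Let $Z_1$ be its longest narrow prefix and
  $Z_2$ its longest narrow suffix, so that $Z=Z_1\cup Z_2$. Each of them is the
  intersection of $P$ with a halfplane and hence has positive weight. Thus the
  prefix $Z\setminus Z_2\subseteq Z_1$ has negative weight. By
  Observation~\ref{obs:steps} some prefix between $Z\setminus Z_2$ and $Z_1$ has
  weight zero. It is contained in $Z_1$, and the rest of $Z$ is contained in
  $Z_2$.
\end{proof}

\section{Embedding the dominant tree: two parts}\label{sec:two}

A positive integer $t$ is a \emph{cut size} if it is the total size of some set
of branches at a single vertex $w$ of $T$. These branches together with $w$ form
the \emph{lower part} of $T$. Deleting them from $T$ leaves the \emph{upper
part}. The two parts share the vertex $w$ and have $t+1$ and $N-t+1$ vertices,
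respectively.

\begin{lemma}\label{lem:wedges}
  Let $t$ be a cut size, let $p$ be red, let $x$ be blue, and fix an assignment.
  Suppose that the runs $X$ and $Y$ around $p$ are adjacent to $x$, lie on
  opposite sides of the line $px$, and satisfy $\omega(X)=t$ and
  $\omega(Y)=N-1-t$. (The run $Y$ may be empty.) Then the instance has an
  embedding.
\end{lemma}
\begin{proof}
  The points outside $X\cup Y\cup\{p,x\}$ form a run of weight zero, which we
  handle by Lemma~\ref{lem:zero} and \ref{p0}. If $w$ is not the root, then
  embed the lower part on $X\cup\{x\}$ by \ref{p1} and the upper part on
  $Y\cup\{p,x\}$ by \ref{p2}, both with $w$ at $x$. If $w$ is the root, then
  embed the lower part on $X\cup\{p\}$ and the upper part on $Y\cup\{p,x\}$,
  both by \ref{p1} with $w$ at $p$.
\end{proof}

For a possibly empty set $J$ of guests, the \emph{$J$-value} of a $|J|$-line
$\ell$ is $b(\ell)-m(J)$. If $\ell$ passes through $p$ and $J$ is the set of
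guests assigned to the points on its left, then this is the weight of the left
halfplane. Let $\bar J$ denote the set of guests not in $J$. By \ref{l1},
\begin{equation}\label{eq:reverse}
  \text{the $J$-value of a clean $|J|$-line and the $\bar J$-value of its
  reverse add up to $N$.}
\end{equation}
Fix a cut size $t$. Call $J$ \emph{high} if all $J$-values are greater than $t$,
and \emph{low} if all of them are at most $t$.

\begin{proposition}\label{prop:highlow}
  Every set $J$ of guests is high or low.
\end{proposition}
\begin{proof}
  Otherwise the $J$-value of the turning $|J|$-line changes between $t$ and
  $t+1$ at some moment. By \ref{l2}, the line then passes through a red point
  $p$ and a blue point $x$, has exactly $|J|$ red points on its left, and has
  $J$-value $t$. Assign $J$ to these red points and $\bar J$ to those on the
  right. Lemma~\ref{lem:wedges} applies to the points on the two sides of the
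  line, a contradiction.
\end{proof}

Moving a guest from one side of a line to the other can change the weights by a
large amount. The next proposition shows that such a change never skips a cut
size.

\begin{proposition}\label{prop:uniform}
  Either all sets of guests are high or all of them are low.
\end{proposition}
\begin{proof}
  Suppose that $J\cup\{T'\}$ is high, where $T'\notin J$. On the line given by
  \ref{l3} for $j=|J|$, the $J$-value exceeds the $(J\cup\{T'\})$-value. So $J$
  is high by Proposition~\ref{prop:highlow}. Hence subsets of high sets are high
  and supersets of low sets are low.

  If the statement fails, then there are a high set $J$ and a guest
  $T'\notin J$ such that $J\cup\{T'\}$ is low. Let $J'$ be the set of the
  remaining guests. For $I\subseteq J'$ the set $\bar I$ is low. So
  \eqref{eq:reverse} shows that the $I$-values of clean lines are at least
  $N-t$, and by \ref{l2} this extends to all $|I|$-lines. Thus
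  \begin{equation}\label{eq:sides}
    \text{all $I$-values are at least $t+1$ if $I\subseteq J$, and at least
    $N-t$ if $I\subseteq J'$.}
  \end{equation}
  Moreover $t<N$: both sides of a line that contains $p$ and no other point have
  positive weight, and hence weight less than $N$.

  By \ref{l3} there is a line $\ell$ through two red points, which we take to be
  horizontal, with $|J|$ red points above and $|J'|$ red points below it. Let
  $Q$ be the set of points on or above $\ell$. Start at the left red point on
  $\ell$ and walk clockwise along the boundary of $\conv(Q)$. The walk ascends
  until it reaches a topmost point of $P$, which is blue. Let $x$ be the first
  blue vertex on the walk and let $p$ be its red predecessor. Then $x$ is higher
  than $p$.

  Let $X'$ be the set of points above the horizontal line through $p$. Let $Y'$
  be the set of points in the halfplane bounded by the line $px$ that avoids
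  $Q$. All points of $X'$ are above $\ell$ and all points of $Y'$ are below
  $\ell$. So there is an assignment for $T$ and $p$ in which the guests in $X'$
  belong to $J$ and the guests in $Y'$ belong to $J'$. Both sets are cut off by
  lines through $p$, and \eqref{eq:sides} yields
  \[
    \omega(X'\setminus\{x\})\ge t\qquad\text{and}\qquad\omega(Y')\ge N-t .
  \]
  As $X'\subseteq Q$, the set $X'\setminus\{x\}$ lies on the side of the line
  $px$ opposite to $Y'$. Thus $X'\setminus\{x\}$ and $Y'$ are runs around $p$
  that are adjacent to $x$, one on each side. Read both of them starting next to
  $x$. By Observation~\ref{obs:steps} they have prefixes $X$ and $Y$ of weights
  $t$ and $N-1-t\ge0$, respectively. Now Lemma~\ref{lem:wedges} applies, a
  contradiction.
\end{proof}

By~\eqref{eq:reverse}, we have $N>2t$ if all sets are high and $N\le 2t$ if all
sets are low. So Proposition~\ref{prop:uniform} proves the following.

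\begin{lemma}\label{lem:balanced}
  Let $p$ be red, let $H$ be a halfplane bounded by a line through $p$, and let
  $t$ be a cut size. For every assignment we have $\omega(H)>t$ if $t<N/2$, and
  $\omega(H)\le t$ if $t\ge N/2$.
\end{lemma}

\section{Embedding the dominant tree: three parts}\label{sec:threepieces}

Let $c$ be a vertex of $T$ that has at least $N/2$ proper descendants and is as
far from the root as possible.

\begin{observation}
  Every branch at $c$ has size less than $N/2$.
\end{observation}
\begin{proof}
  Suppose that a branch has size $s\ge N/2$. Then $s$ is a cut size, $s-1$ is a
  cut size or zero, and $s-1<N/2$ by the choice of $c$. Fix a red point $p$ and
  an assignment. By Lemma~\ref{lem:balanced} and since $T$ is dominant, every
  halfplane bounded by a line through $p$ has weight exactly $s$. But this
  weight changes when the line turns over a blue point.
\end{proof}

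Collect branches at $c$ in order of nonincreasing size until their total size is
at least $N/2$. This takes at least two branches. Let $S_\gamma$ be the last one
and let $\gamma$ be its size. Let $S_\beta$ consist of $c$ and the earlier
branches, and let $\beta$ be the total size of these branches. Let $S_\alpha$ be
the tree that remains when all collected branches are deleted from $T$. It has
$\alpha=N-\beta-\gamma$ nonroot vertices.

Both $\beta$ and $\beta+\gamma$ are cut sizes, and
$1\le\gamma\le\beta<N/2\le\beta+\gamma$. Let $H$ be a halfplane bounded by a
line through a red point $p$. For every assignment, Lemma~\ref{lem:balanced}
gives
\begin{equation}\label{eq:beta}
  \omega(H)>\beta\ge\gamma .
\end{equation}
If the line contains no other point of $P$, then the same lemma applied to the
opposite halfplane gives
\begin{equation}\label{eq:alpha}
  \omega(H)\ge N-(\beta+\gamma)=\alpha .
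\end{equation}

\begin{proposition}\label{prop:root}
  If $c$ is the root of $T$, then the instance has an embedding.
\end{proposition}
\begin{proof}
  Take any red point $p$ and any assignment, and list $P\setminus\{p\}$ in
  cyclic order around $p$. From this list remove successively the shortest
  prefixes of weights $\beta$, $\gamma$, and $\alpha$. Each of these runs is
  narrow. Otherwise the halfplane that starts just before its first point would
  cut off a proper prefix of it, whose weight is already large enough
  by~\eqref{eq:beta} and~\eqref{eq:alpha}. Together with $p$, the three runs are
  pieces of type \ref{p1} for $S_\beta$, for $S_\gamma$ with $c$ attached, and
  for $S_\alpha$. The remaining run has weight zero, and we handle it by
  Lemma~\ref{lem:zero} and \ref{p0}.
\end{proof}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=1.05]
    \fill[black!10] (-1,1.6)--(-1.6,0)--(1,0)--cycle;
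    \draw (-4.2,0)--(3.6,0) node[right]{$\ell$};
    \draw[dashed] (-2.425,-2.2)--(-0.6625,2.5) node[above right=-2pt]{$L$};
    \draw[dashed] (-0.3,0)--(-1.394,2.5) node[above left=-2pt]{$\lambda$};
    \draw[dotted,thick] (-1,1.6)--(1,0);
    \draw[very thick] (-1,1.6)--(-2.2,-1.6);
    \fill[blue] (-1,1.6) circle (2.3pt);
    \fill[blue] (-2.2,-1.6) circle (2.3pt);
    \draw[red,thick,fill=white] (1,0) circle (2.3pt);
    \node[left=3pt] at (-1,1.6) {$x$};
    \node[left=3pt] at (-2.2,-1.6) {$y$};
    \node[below=3pt] at (1,0) {$p$};
    \node[below right] at (-1.6,0) {$o$};
    \node at (1.6,1.4) {$Q_\alpha$};
    \node at (-3.2,0.7) {$Q_\beta$};
    \node at (0.4,-1.4) {$Q_\gamma$};
  \end{tikzpicture}
  \caption{The three pieces in Proposition~\ref{prop:nonroot}. The interior of
    the shaded triangle contains no point of $P$.}\label{fig:pieces}
\end{figure}

\begin{proposition}\label{prop:nonroot}
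  If $c$ is not the root of $T$, then the instance has an embedding.
\end{proposition}
\begin{proof}
  Here $\alpha\ge1$. Choose coordinates so that no two points have the same
  height. Let $p$ be the topmost red point, let $\ell$ be the horizontal line
  through $p$, and take any assignment. Let $U$ and $D$ be the sets of points
  above and below $\ell$. All points of $U$ are blue. Put
  \[
    a=|U|-\alpha\qquad\text{and}\qquad d=\omega(D)-\gamma .
  \]
  Then $a+d=\beta$, and both numbers are nonnegative by~\eqref{eq:beta}
  and~\eqref{eq:alpha}. We place $S_\alpha$ on or above $\ell$ and $S_\gamma$
  below $\ell$. The piece for $S_\beta$ collects the surplus from both sides;
  see Figure~\ref{fig:pieces}. All nonhorizontal lines in this proof are
  directed upwards.

  \step{1 (The edge from $c$ to $S_\gamma$)}
  Sort $U$ clockwise around $p$, starting from the left. Let $U_0$ consist of
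  the first $a+1$ points, and let $u$ be the last of them. For a point $z$ on
  $\ell$, let $L(z)$ be the tangent from $z$ to $\conv(U_0)$ that has no point
  of $U_0$ on its right. Any two of these tangents cross above $\ell$. Hence, as
  $z$ moves from left to right, $L(z)$ sweeps over every point of $D$ exactly
  once, and by general position it meets them one at a time. Order $D$
  accordingly, so that the points of $D$ on the left of any $L(z)$ form a
  prefix.

  As $\omega(D)\ge d+1$, there is a shortest prefix of weight $d+1$. It ends in
  a blue point $y$, and all shorter prefixes have weight at most $d$. Let
  $L=L(o)$ be the tangent through $y$, where $o$ lies on $\ell$, and let $x$ be
  the point of $U_0$ on $L$. The points of $D$ on the left of $L$ have total
  weight $d$.

  We claim that $o$ lies to the left of $p$. We have $o\ne p$ because $p$, $x$,
  and $y$ are not collinear. Suppose that $o$ lies to the right of $p$. The line
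  $L(p)$ passes through $p$ and $u$. On its left it has exactly $a$ points of
  $U$, and a prefix of $D$ that does not contain $y$. So its left halfplane has
  weight at most $a+d=\beta$. This contradicts~\eqref{eq:beta} and proves the
  claim.

  \step{2 (Splitting $U$)}
  A point of $P$ in the interior of the triangle $xop$ would precede $x$ in the
  order of $U$. It would thus be a point of $U_0$ on the right of $L$, which
  does not exist. Now turn a line about $x$ so that its intersection with $\ell$
  moves from $o$ to $p$. At the start it has at least $a$ points of $U$ on its
  left, namely those of $U_0\setminus\{x\}$. At the end it has at most $a$,
  namely those that precede $x$. Between $x$ and $\ell$ it sweeps only the empty
  triangle. So points of $U$ pass only from its left to its right, and they do
  so one at a time.

  Hence some intermediate line $\lambda$ contains no point of $P$ other than $x$
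  and has exactly $a$ points of $U$ on its left. These $a$ points are also on
  the left of $L$. The points of $U$ on the right of $\lambda$ are also on the
  right of the line $px$.

  \step{3 (The pieces)}
  Define
  \begin{align*}
    Q_\alpha&=\{p,x\}\cup\{z\in U: z\text{ is on the right of }\lambda\},\\
    Q_\beta &=\{x\}\cup\{z\in U: z\text{ is on the left of }\lambda\}
                   \cup\{z\in D: z\text{ is on the left of }L\},\\
    Q_\gamma&=\{y\}\cup\{z\in D: z\text{ is on the right of }L\}.
  \end{align*}
  These sets cover $P$. We have $\omega(Q_\alpha)=|U|-a=\alpha$, and $p$ and $x$
  are hull neighbors in $Q_\alpha$. So \ref{p2} embeds $S_\alpha$ on $Q_\alpha$
  with $c$ at $x$. The line $L$ shows that $x$ is a hull vertex of $Q_\beta$ and
  that $y$ is a hull vertex of $Q_\gamma$. Moreover
  $\omega(Q_\beta\setminus\{x\})=a+d=\beta$ and
  $\omega(Q_\gamma\setminus\{y\})=\gamma-1$. So \ref{p1} embeds $S_\beta$ on
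  $Q_\beta$ with $c$ at $x$, and $S_\gamma$ on $Q_\gamma$ with its top at $y$,
  each along with its guests. The only missing edge is drawn as the segment
  $xy$.

  It remains to check that there are no crossings. Below $x$ the line $\lambda$
  is on the right of $L$, and so all of $Q_\beta\setminus\{x\}$ is on the left
  of $\lambda$. Hence the convex hulls of $Q_\alpha$ and $Q_\beta$ meet in $x$
  only. The convex hull of $Q_\gamma$ is separated from that of $Q_\alpha$ by
  $\ell$, and from that of $Q_\beta$ by $L$. The segment $xy$ lies on $L$, and
  so it meets $\conv(Q_\beta)$ only in $x$ and $\conv(Q_\gamma)$ only in $y$.
  Apart from $x$ it lies on the left of $\lambda$, and so it meets
  $\conv(Q_\alpha)$ only in $x$.
\end{proof}

Propositions~\ref{prop:root} and~\ref{prop:nonroot} show that there is no
counterexample. This proves Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:forest}.

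\paragraph{Running time.}
The proof reduces every instance to a bounded number of smaller ones, and such a
reduction can be found in polynomial time. All sizes are at most $n$, so dynamic
programming computes the cut sizes and finds a set $J$ of trees or guests with
given values of $|J|$ and $m(J)$, if one exists. We can therefore test all
$O(n^2)$ combinatorially distinct lines for the splits used in
Lemma~\ref{lem:dominant} and Proposition~\ref{prop:highlow}. If there is no such
split, then a single line tells whether a given set is rich or poor, or high or
low. The sets needed in Lemma~\ref{lem:dominant} and
Proposition~\ref{prop:uniform} are found by adding one tree at a time. A
$3$-cutting can be found by trying all triples of separating lines, and the other
steps are explicit. The subinstances have fewer points and disjoint edge sets.
Thus the recursion has depth at most $n$, and on each level at most $n$ instances
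contain an edge.

\end{document}
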